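\documentclass[a4paper]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{thmtools,thm-restate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RTM}{\mathrm{RTM}}
\newcommand{\RFA}{\mathrm{RFA}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\ID}{\mathrm{id}}
\newcommand{\dN}{\mathsf{N}}
\newcommand{\dE}{\mathsf{E}}
\newcommand{\dS}{\mathsf{S}}
\newcommand{\dW}{\mathsf{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{Torsion in the group of reversible Turing machines, via Peano's curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Barbieri, Kari and Salo that, in dimension at least two, the reversible finite-state automata contain a finitely generated group with undecidable torsion problem. The known proof rests on the undecidability of the snake tiling problem, and hence on Kari's plane-filling tiles. We replace these by a tile set defined by two rules and verified inside one $3\times 3$ block. The rest of the reduction becomes a product of two involutions, constructed directly with two symbols and one state. We also prove the other main results of their paper: torsion of one-dimensional automata is decidable, and the group of reversible Turing machines is locally embeddable in finite groups without being amenable or residually finite.
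\end{abstract}

\section{Introduction}

\subsection{Turing machines and snakes}

Barbieri, Kari and Salo \cite{BKS16,BKS23} let a Turing machine read, write and move within any bounded distance of its head. The reversible machines on $\ZZ^d$ with $n$ symbols and $k$ states then form a group $\RTM(\ZZ^d,n,k)$. Those that never write form the subgroup $\RFA(\ZZ^d,n,k)$ of finite-state automata, which for $k=1$ is the topological full group of the full shift. The deepest of the main results of \cite{BKS16} says that for $d,n\geq 2$ and $k\geq 1$, some finitely generated group of automata has undecidable torsion problem.

The obstacle is that a head inspects the tape only near its own trajectory. An automaton that checks Wang tiles may travel forever along a thin, correctly tiled strip, although the tiles do not tile the plane. Both \cite{BKS16} and its extended version \cite{BKS23} deal with this by quoting the undecidability of the snake tiling problem \cite{Ka03}; see also \cite{AKKR02}. That result depends on Kari's tiles \cite{Ka94}, which guide a Hilbert curve through a hierarchy in the style of Robinson \cite{Ro71}, so that an infinite error-free path covers large squares whatever errors occur elsewhere. Recent work on space-filling tiles \cite{BB26} still refers to this construction for $\ZZ^2$, and we know of no proof of the torsion theorem that avoids it.

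\subsection{Our results and comparisons with earlier proofs}

In Section~\ref{sec:tiles}, we construct plane-filling tiles from scratch. Peano's curve \cite{Pe90} crosses the centre of every $3\times 3$ block horizontally, so the tile at the centre is not needed for steering. We use that place to store the tile that represents the whole block. Keeping only the centres turns an infinite error-free path into another one over the same tiles. This single step replaces the analysis of the hierarchy. Blocks that carry their own coordinates, and transmit the colours of a larger tile along wires, are familiar from self-similar tilings of the whole plane \cite{DLS05,Ol08,DRS12}; the closest relative of our tiles is Poupet's ternary set \cite{Po10}. What we add is a version that needs matching only between cells of the path.

In Section~\ref{sec:groups}, we define the finitely generated group. The reduction in \cite{BKS16} has four stages. It builds an automaton over a variable alphabet, encodes the alphabet, adds a layer of drawn paths and an auxiliary bit to obtain finitely many generators, and modifies the generators to remove the states. We work with two symbols and one state throughout, and a single closure lemma provides all the automata we need. As in \cite{BKS16}, conditions are combined by commutators. The form used here is Barrington's \cite{Ba89}, and similar arguments with $3$-cycles are standard for topological full groups \cite{Ma06,Ne19}.

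In Section~\ref{sec:comp}, we deduce the torsion theorem, Theorem~\ref{thm:twoD}. The proof uses Berger's theorem on the domino problem, as the earlier one does, and Appendix~B shows how to start from the halting problem instead.

The remaining main results of \cite{BKS16} already had short proofs, and are included for completeness. For Theorem~\ref{thm:props} we follow the ideas of \cite{BKS16}, where the free product is modelled on \cite{EM13}. Theorem~\ref{thm:oneD} is proved by pumping, as in \cite{BKS16}. We pump a tape on which the orbit has been drawn (compare \cite{Sa16}), which gives an explicit bound on the order.

\subsection{Preliminaries}

Let $\Sigma=\{0,\dots,n-1\}$ and $Q=\{1,\dots,k\}$. A \emph{Turing machine of radius at most $r$} acts on triples consisting of a tape $x\in\Sigma^{\ZZ^d}$, a head position $z\in\ZZ^d$ and a state in $Q$. It reads the state and the symbols in $z+[-r,r]^d$. As a function of these alone, it rewrites those symbols, chooses a new state, and moves by a vector in $[-r,r]^d$. This function is its \emph{local rule}. Local rules can be composed and compared effectively. The machines whose inverse is again a machine form $\RTM(\ZZ^d,n,k)$, and those among them that preserve the tape form $\RFA(\ZZ^d,n,k)$. For $n\geq 2$ and $d'\leq d$ there is an embedding
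\begin{equation}\label{eq:embed}
\RFA(\ZZ^{d'},2,1)\hookrightarrow\RFA(\ZZ^d,n,k):
\end{equation}
use only the first $d'$ directions, read every nonzero symbol as $1$, and keep the state.

The \emph{torsion problem} asks whether a given element has finite order. Elements of $\RFA(\ZZ^d,n,k)$ are given by local rules, and elements of a finitely generated group by words in the generators. A group is \emph{locally embeddable in finite groups} (LEF) if for each finite subset $F$ there is a map $\phi$ from the group to a finite group that is injective on $F$ and satisfies $\phi(ST)=\phi(S)\phi(T)$ for $S,T\in F$.

We view the cells of $\ZZ^2$ as unit squares, and name their sides by the unit vectors $D=\{\dN,\dE,\dS,\dW\}$. A \emph{Wang tile} has a colour on each side, and adjacent tiles \emph{match} if they give their common side the same colour. Berger's theorem \cite{Be66} states that it is undecidable whether a finite set of Wang tiles tiles the plane, or equivalently, by compactness, arbitrarily large squares.

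\section{A plane-filling tile set}\label{sec:tiles}

\subsection{Paths and routes}

A \emph{path} is a sequence of distinct cells, indexed by an interval of $\ZZ$. Each of its cells has two distinguished sides, its \emph{ports}, and consecutive cells share a side that is a port of both. A \emph{tiled path} has a Wang tile on each of its cells, such that any two adjacent cells of the path match, whether or not they are consecutive.

Let $K=\{-1,0,1\}^2$, which we also use as the set of residues of $\ZZ^2$ modulo $3$. The sets $3z+K$ are the \emph{blocks}. A \emph{route} is a path through $K$ in one of the orders
\begin{equation}\label{eq:routes}
\begin{array}{|c|c|c|}\hline
\,1\,&\,2\,&\,3\,\\\hline 6&5&4\\\hline 7&8&9\\\hline
\end{array}
\qquad\qquad
\begin{array}{|c|c|c|}\hline
\,3\,&\,2\,&\,1\,\\\hline 4&5&6\\\hline 9&8&7\\\hline
\end{array}
\end{equation}
in which the spare ports of cells $1$ and $9$ lie on the boundary of $K$. There are eight routes. We regard them as undirected; numbering from the other end turns the array by $180^\circ$. For a route $e$, let $e(p)\subset D$ be the pair of ports at $p\in K$, and let $\partial e\subset D$ be the pair of directions in which $e$ leaves $K$. Note that $e(0)=\{\dW,\dE\}$ for every route.

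\subsection{The tiles}

A \emph{label} is a pair $(b,e)$ of an \emph{address} $b\in K$ and a route $e$, such that $\partial e=\{\dW,\dE\}$ if $b=0$. It is meant to describe a block $3z+K$ with $z\equiv b \pmod 3$ that is traversed along $e$.

\begin{definition}
A tile of $\cP$ has a \emph{position} $p\in K\setminus\{0\}$ and a label $(b,e)$. Its side $u$ is a \emph{wire side} if $p=\pm u$, and is \emph{plain} otherwise. The set $\cP$ consists of all such tiles coloured according to the following rules.
\begin{description}
\item[(R1)] A plain side $u$ has the colour
\[
\kappa_u(p,b,e)=
\begin{cases}
(3b+p+u/2 \bmod 9,\ e)&\text{if } p+u\in K,\\
(3b+p+u/2 \bmod 9,\ \ast)&\text{otherwise.}
\end{cases}
\]
\item[(R2)] If $p=u\in D$, the two wire sides have the same colour, one of the finitely many in (R1). If moreover $b\notin\{0,u,-u\}$, this colour is $\kappa_u(b,b',e')$ for some label $(b',e')$ with $e'(b)=\partial e$.
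\end{description}
\end{definition}

The first entry of a colour lies in $(\frac12\ZZ)^2/9\ZZ^2$ and is the intended midpoint of the side. Rule (R1) makes the eight outer tiles of a block agree on a label. Rule (R2) carries the colours of the central tile to the boundary of the block, and checks on the way that this tile has position $b$ and prescribes the ports $\partial e$.

\begin{definition}
A path tiled by $\cP$ is \emph{aligned} if
\begin{itemize}
\item each of its cells $z\notin 3\ZZ^2$ carries a tile of position $p\equiv z\pmod 3$ and has the ports $e(p)$, where $e$ is the route of that tile, and
\item each of its cells $z\in 3\ZZ^2$ has the ports $\{\dW,\dE\}$, whatever its tile.
\end{itemize}
\end{definition}

Finite aligned paths can be expanded, and bi-infinite ones contracted, by a factor of three. This gives the next two lemmas.

\begin{restatable}{lemma}{Expand}\label{lem:expand}
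There are arbitrarily long aligned paths.
\end{restatable}

\begin{restatable}{lemma}{Contract}\label{lem:contract}
Every bi-infinite aligned path covers arbitrarily large squares.
\end{restatable}

A \emph{snake tile set} is a finite set of Wang tiles, each equipped with two ports. A \emph{snake} is a tiled path in which every cell has the ports of its tile. Superimposing an arbitrary tile set on the plane-filling one, as in \cite{Ka94,Ka03}, we recover Kari's theorem in the following form.

\begin{restatable}{proposition}{Snakes}\label{prop:snakes}
It is undecidable whether a snake tile set has arbitrarily long snakes.
\end{restatable}

\section{A finitely generated subgroup and properties of $\RTM$}\label{sec:groups}

\subsection{Sites and gates}

Consider the three binary words of length $16$
\[
w_0=11\,0^{14},\qquad w_1=1101\,0^{12},\qquad w_{\#}=11001\,0^{11}.
\]
A \emph{site} with \emph{letter} $a\in\{0,1,\#\}$ is a horizontal occurrence of $w_a$ on a tape in $\{0,1\}^{\ZZ^2}$. Each word ends in $0$ and contains $11$ only at its start, so distinct sites are disjoint on every tape. For $u\in D$, the \emph{$u$-neighbour} of a site is its translate by $(16u_1,u_2)$, provided this is also a site. We name the sixteen cells of a site, in a fixed way, by the elements of $R=D\times\{1,2,3,4\}$.

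We use two kinds of elements of $\RFA(\ZZ^2,2,1)$. Each leaves the head in place in all cases not mentioned.
\begin{itemize}
\item The involution $M$ moves the head from the cell $(u,i)$ of a site to the cell $(-u,i)$ of its $u$-neighbour, if there is one.
\item Let $\pi\in\Alt(R)$, and let $U$ be a property of sites that depends only on the pattern within a bounded distance. The \emph{gate} $\pi_U$ moves the head according to $\pi$ inside each site satisfying $U$.
\end{itemize}

\begin{definition}
The group $H$ is generated by $M$ and the finitely many gates $\pi_U$ in which $U$ is ``has letter $a$'' or ``has a $u$-neighbour''. A property $U$ is \emph{available} if $\pi_U\in H$ for all $\pi\in\Alt(R)$.
\end{definition}

Write $U^u$ for the property ``has a $u$-neighbour, and this neighbour satisfies $U$''.

\begin{restatable}{lemma}{Gates}\label{lem:gates}
Available properties are closed under Boolean operations and under $U\mapsto U^u$. Words for the new gates can be computed from words for the old ones.
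\end{restatable}

\subsection{Amenability, residual finiteness and the LEF property}

Sites make equal sense on a one-dimensional tape, where their three letters give a free product of three groups of order two. Together with permutations of tape cells and actions on finite tori, this yields:

\begin{restatable}{theorem}{Props}\label{thm:props}
For all $d,n,k\geq1$, the group $\RTM(\ZZ^d,n,k)$ is LEF. If $n\geq2$, it is not amenable and not residually finite.
\end{restatable}

\section{Computability aspects}\label{sec:comp}

In one dimension, it suffices to test a single power of the automaton.

\begin{restatable}{theorem}{OneD}\label{thm:oneD}
Let $T\in\RFA(\ZZ,n,k)$ have radius at most $r$, where $r\geq1$, and put $B=(n2^k)^{2r}+2r$. Then $T$ has finite order if and only if $T^{(k(B+1))!}=\ID$. In particular, $\RFA(\ZZ,n,k)$ has decidable torsion problem.
\end{restatable}

In two dimensions, we spell tiles as rows of sites. Lemma~\ref{lem:gates} gives an involution $G\in H$ that exchanges the two ports of every correctly matched tile, and the product $GM$ follows snakes.

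\begin{restatable}{theorem}{TwoD}\label{thm:twoD}
The group $H$ has undecidable torsion problem. Hence $\RFA(\ZZ^d,n,k)$ contains a finitely generated group with undecidable torsion problem whenever $d\geq2$, $n\geq2$ and $k\geq1$.
\end{restatable}

\section*{Appendix: Proofs}

\Expand*

\begin{proof}
The paths are those of Peano's construction. Draw in the cell $z$ its rising diagonal if $z_1+z_2$ is even, and its falling diagonal otherwise. Each side of a cell contains exactly one end of its diagonal, and the diagonals of adjacent cells meet. Call a path \emph{diagonal} if, in each cell, the two ports contain different ends. The origin, with ports $\{\dW,\dE\}$ and any tile, is an aligned diagonal path. We expand any such path into one that is nine times longer.

Replace each cell $z$ by the block $3z+K$, traversed along the route $e$ whose end cells lie on the (enlarged) diagonal of $z$ and for which $\partial e$ is the pair of ports of $z$. This route exists because the path is diagonal, and consecutive routes join up because the diagonals meet. The new path is diagonal. Indeed, in the left array of \eqref{eq:routes} the odd cells have falling diagonals and the even cells rising ones. One checks cells $1$ to $5$, and the other cases follow by symmetry.

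Let $b=z\bmod 3$. Then $(b,e)$ is a label, since the old path is aligned. Put the old tile $t$ of $z$ at $3z$. At $3z+p$, for $p\neq0$, put a tile of position $p$ and label $(b,e)$; if $p=u\in D$, give its wire sides the colour of the side $u$ of $t$. This respects (R2): when $b\notin\{0,u,-u\}$, the tile $t$ has position $b$, its side $u$ is plain, and its route $e'$ satisfies $e'(b)=\partial e$. Plain sides match by (R1). Wire sides match the centre by construction, and match between adjacent blocks because the old tiles did. So the new path is aligned. \qed
\end{proof}

\Contract*

\begin{proof}
We show that such a path consists of whole blocks, and that their centres form, after rescaling and translation, another bi-infinite aligned path. If the latter covers a square of side $s$, the former covers one of side $3s$, so the lemma follows by induction.

\emph{Blocks are traversed whole.} Suppose the path meets a block. Let $(b,e)$ be the label at its first cell in the block. This cell has a port on the boundary of the block, so it is an end of $e$. Number the block along $e$ from that end, as in \eqref{eq:routes}. By (R1), two adjacent non-central cells of the block have the same label as soon as both lie on the path. Hence the path runs through cells $1,2,3,4$, all labelled $(b,e)$, and enters the centre. It crosses the centre horizontally and reaches cell $6$. This cell is adjacent to cell $1$, so it too is labelled $(b,e)$. The path therefore continues through cells $7,8,9$ and leaves along $e$.

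\emph{The centres form a tiled path.} Replace each traversed block $3z+K$ by the cell $z$, with the ports $\partial e$ and the tile found at $3z$. This gives a bi-infinite path. Suppose $z$ and $z+u$ both lie on it. Their tiles match, since the tiles at $3z+u$ and $3z+2u$ transmit a colour through their wire sides. Comparing (R1) at adjacent corners of the two blocks shows that their addresses differ by $u$ modulo $3$. After translating the new path, we may thus assume that each of its cells is congruent to the address of its block.

\emph{This path is aligned.} Consider a block with label $(b,e)$ and central tile $t$. If $b=0$, then $\partial e=\{\dW,\dE\}$, as required. Otherwise choose $u\in D$ with $b\neq\pm u$. By (R2), for both $v=u$ and $v=-u$, the side $v$ of $t$ has a colour
\[
\kappa_v(b,b_v,e_v)\qquad\text{with}\qquad e_v(b)=\partial e.
\]
The first entries of these colours are $b+u/2$ and $b-u/2$ modulo $3$. They differ, so these sides of $t$ are not wire sides. Then (R1) shows that $t$ has position $b$. For at least one choice of $v$ we have $b+v\in K$, and then the colour also shows that the route of $t$ is $e_v$. The new cell has the ports $\partial e=e_v(b)$, as required. \qed
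\end{proof}

\Snakes*

\begin{proof}
Given a Wang tile set $\cA$, let $\cS$ consist of the triples $(t,s,a)$ where $t\in\cP$, $a\in\cA$, and $s$ is either $0$ or the position of $t$. The colour of the side $u$ consists of the colours of $t$ and $a$ on that side and of $s+u/2\bmod3$. The ports are $e(s)$, where $e$ is the route of $t$. Along a snake, $s$ is the cell modulo $3$, up to a constant. So the snakes of $\cS$ are, up to translation, exactly the aligned paths that are also tiled by $\cA$.

If $\cA$ tiles the plane, Lemma~\ref{lem:expand} gives arbitrarily long snakes. Conversely, given arbitrarily long snakes, translate their middle cells to the origin. K\H{o}nig's lemma gives a bi-infinite snake, and by Lemma~\ref{lem:contract}, $\cA$ tiles arbitrarily large squares. The claim now follows from Berger's theorem. \qed
\end{proof}

\Gates*

\begin{proof}
The gate $\pi_\top$ that acts in all sites is the product of the gates for the three letters, so it lies in $H$. We have
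\[
\pi_{\neg U}=\pi_\top\,\pi_U^{-1}
\qquad\text{and}\qquad
[\pi,\rho]_{U\wedge V}=[\pi_U,\rho_V].
\]
Commutators generate $\Alt(R)$, so this gives the Boolean operations.

Let $U$ be available. Then so is $V=U\wedge{}$``has a $(-u)$-neighbour''. Let $\gamma$ be the $3$-cycle of $(-u,1),(-u,2),(-u,3)$, and $\delta$ that of $(u,1),(u,2),(u,3)$. Then
\[
\delta_{U^u}=M\gamma_V M .
\]
Conjugating by the gates $\pi_\top$ replaces $\delta$ by any $3$-cycle, and the $3$-cycles generate $\Alt(R)$. All these steps are effective. \qed
\end{proof}

\Props*

\begin{proof}
Let $F$ be a finite subset of the group, and let $r$ bound the radii of the elements of $F\cup F^2$ and of their inverses. The window $[-2r,2r]^d$ embeds in the torus $(\ZZ/(4r+1)\ZZ)^d$. So a machine $T$ of radius at most $2r$ induces a map $\phi(T)$ on the finitely many triples (tape, position, state) over this torus, and $\phi(T)$ determines $T$. If $S$ and $T$ have radius at most $r$, both steps of $ST$ take place inside the window, so $\phi(ST)=\phi(S)\phi(T)$. Taking $S=T^{-1}$ shows that $\phi(T)$ is a permutation for $T\in F\cup F^2$. Only these values of $\phi$ matter, so the group is LEF.

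Let $n\geq2$. The finitely supported even permutations of $\ZZ^d$ act faithfully by rearranging the symbols relative to the head. They form an infinite simple subgroup, which rules out residual finiteness.

For each letter $a$, let $T_a\in\RFA(\ZZ,2,1)$ exchange two head positions, the first cell of a site with letter $a$ and the first cell of its east neighbour, whenever that neighbour exists and has a different letter. These pairs are disjoint, so $T_a$ is an involution. Let $a_1,\dots,a_{j+1}$ be letters with $a_i\neq a_{i+1}$ for all $i$. On a tape containing $w_{a_1}\cdots w_{a_{j+1}}$, the product $T_{a_j}\cdots T_{a_1}$ carries the head from the first of these sites to the last. Hence the $T_a$ generate $\ZZ/2\ZZ*\ZZ/2\ZZ*\ZZ/2\ZZ$, which contains a free group of rank two. By \eqref{eq:embed}, the group is not amenable. \qed
\end{proof}

\OneD*

\begin{proof}
On a fixed tape, $T$ permutes $\ZZ\times Q$. If no power of $T$ ever displaces the head by more than $B$, then all orbits have at most $k(B+1)$ points, and $T^{(k(B+1))!}=\ID$.

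Otherwise, on some tape, there is a segment $O$ of an orbit, without repetitions, whose first point $\alpha$ and last point $\omega$ are more than $B$ cells apart. It satisfies
\begin{equation}\label{eq:orbit}
T(O\setminus\{\omega\})\subseteq O\setminus\{\alpha\}.
\end{equation}
Conversely, if a finite set $O\ni\alpha,\omega$ satisfies \eqref{eq:orbit}, then the orbit of $\alpha$ reaches $\omega$. For otherwise it would stay in a finite set without returning to $\alpha$, which is impossible for a permutation.

Decorate each cell $z$ with the set $\{q:(z,q)\in O\}$, and flag $\alpha$ and $\omega$. Then \eqref{eq:orbit} is a condition on the decorated windows of length $2r+1$. Strictly between the flags there are more than $(n2^k)^{2r}$ windows of length $2r$, so two of them, starting at $i<j$, are equal. Repeating the factor on $[i,j)$ any number of times creates no new window of length $2r+1$, and so preserves \eqref{eq:orbit}. It keeps $O$ finite and moves $\omega$ arbitrarily far from $\alpha$. Hence $T$ has infinite order. \qed
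\end{proof}

\TwoD*

\begin{proof}
Given a snake tile set $\cS$, code its tiles by distinct words in $\#\{0,1\}^{\ell-1}$, for some $\ell\geq2$. A \emph{copy} of a tile is a horizontal run of $\ell$ neighbouring sites that spells its code, and its first site is its \emph{anchor}. Distinct copies are disjoint. Two copies are \emph{adjacent} in the direction $u$ if they differ by the translation $(16\ell u_1,u_2)$. An anchor is \emph{good} if its tile matches the tiles of all adjacent copies. Define an involution $G$ as follows, for all $i\in\{1,2,3,4\}$.
\begin{itemize}
\item In a good anchor whose tile has the ports $\{u,v\}$, it exchanges $(u,i)$ and $(v,i)$.
\item In a site of a copy other than the anchor, it exchanges $(\dW,i)$ and $(\dE,i)$.
\item It fixes all other head positions.
\end{itemize}
Each of these permutations consists of four transpositions, so it is even. The conditions are Boolean combinations of statements about letters reached through boundedly many neighbouring sites. By Lemma~\ref{lem:gates}, $G\in H$, and we can compute a word for $GM$ from $\cS$. By Proposition~\ref{prop:snakes} and \eqref{eq:embed}, it remains to show that $GM$ has infinite order if and only if $\cS$ has arbitrarily long snakes.

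On each tape, join two cells by an edge if $M$ or $G$ exchanges them. Call a simple path in this graph a \emph{chain}. Each cell lies on at most one edge of each kind, so the kinds alternate along a chain. If chains have bounded length over all tapes, the components have bounded size, and $GM$ has finite order. If not, $GM$ has infinite order, since it advances along a chain two edges at a time. So we must compare chains with snakes.

Given a snake, write the copies of its tiles in the corresponding places on a tape of zeros. All anchors are good, and the cells $(u,1)$ provide a chain through all of them. Thus long snakes give long chains.

Conversely, consider a long chain on any tape. The index $i$ is constant along it, and a site contains at most one $G$-edge of index $i$. Hence the $G$-edges of the chain lie in distinct sites, each a neighbour of the previous one and each belonging to a copy. Sites other than anchors are crossed horizontally. As copies are disjoint, the chain therefore gets from one anchor to the next either by one vertical step, or horizontally across the $\ell-1$ other sites of one copy. So it crosses many anchors. They are distinct and good, and the copies of consecutive ones are adjacent through a port of both tiles. After a translation and division of the first coordinate by $16\ell$, they form a long snake. \qed
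\end{proof}

\section*{Appendix B: Berger's theorem is not needed}

This appendix is optional. It proves Proposition~\ref{prop:snakes} from the \emph{seeded} tiling problem: given a Wang tile set $\cA$ and a seed $a_0\in\cA$, can arbitrarily large squares be tiled with $a_0$ in the lower left corner? This problem is undecidable by a direct transcription of the halting problem \cite{Wa63}. The seed forces the bottom row to be the initial configuration of a machine, each row forces the next configuration above it, and a halting configuration has no continuation. The sparse boards below are of the kind used in \cite{Ro71,Po10}.

\paragraph{Marks.}
A \emph{mark} is either the symbol ``idle'' or a subset of $\{\dW,\dS\}$. A mark $\mu$ induces marks on $K$ by
\[
\mu(p)=
\begin{cases}
\{\dW,\dS\}&\text{if } p=0,\\
\{u\in\mu: u\cdot p=1\}&\text{if $p$ is a corner and $\mu$ is not idle,}\\
\text{idle}&\text{otherwise.}
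\end{cases}
\]
Let every cell of a path carry a mark along with its ports, and let every route $e$ carry one mark $\mu$. Include $\mu(p)$ in $e(p)$ and $\mu$ in $\partial e$. The value $e(0)$ is still the same for all routes, and we use it in place of the ports $\{\dW,\dE\}$ for labels of address $0$ and for cells in $3\ZZ^2$. The proofs of Lemmas~\ref{lem:expand} and~\ref{lem:contract} apply unchanged.

Let $C_j$ be the marked square of side $3^j$ obtained from the mark $\{\dW,\dS\}$ by $j$ substitutions. The paths built in Lemma~\ref{lem:expand} occupy exactly the squares $C_j$. A bi-infinite aligned path covers a translate of every $C_j$, because its $j$th contraction contains the centre of a block.

\paragraph{Boards.}
Write the coordinates in $C_j$ in base $3$ with $j$ digits from $\{-1,0,1\}$, and let $\lambda(y)$ be the number of trailing nonzero digits of $y$. By the substitution rule, the cell $(y_1,y_2)$ is non-idle exactly when $\lambda(y_1)=\lambda(y_2)$. Group the cells with $\lambda(y_1)=\lambda(y_2)=i$ according to their digits before the last $i$. Each group is a $2^i\times2^i$ grid, which we call a \emph{board}. The mark of a cell contains $\dW$ exactly in the first column of its board, and $\dS$ exactly in the bottom row. Each row or column of $C_j$ meets boards of only one size, and these lie in disjoint squares of side $3^i$. So only idle cells lie between consecutive cells of a board.

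\paragraph{The reduction.}
In the proof of Proposition~\ref{prop:snakes}, restrict the third component of $(t,s,a)$ according to the mark in $e(s)$, using the colours of $\cA$ throughout.
\begin{itemize}
\item For the idle mark, $a$ is any tile whose opposite sides have equal colours.
\item For a mark $\mu\subseteq\{\dW,\dS\}$, it is a tile of $\cA$ with the sides in $\mu$ recoloured arbitrarily. If $\mu=\{\dW,\dS\}$, that tile of $\cA$ is the seed.
\end{itemize}
If $C_j$ is tiled in this way, its largest board gives a seeded square of side $2^j$. Conversely, given such a square, copy its lower left part of the appropriate size onto each board. Propagate the colours east and north through the idle cells, starting with arbitrary colours on the boundary of $C_j$. A colour that arrives at a board cell either comes from the preceding cell of the same board, or meets a side that may be recoloured. So $C_j$ is tiled. Hence the snake tile set has arbitrarily long snakes if and only if $(\cA,a_0)$ is a positive instance of the seeded problem. \qed

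\end{document}
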